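\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}

\title{Smooth finite group actions on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper concerns finite groups of diffeomorphisms of compact hyperk\"ahler manifolds. We treat Beauville's examples \cite{Bea1}: Hilbert schemes of points on a K3 surface and generalized Kummer manifolds. Together with O'Grady's two examples they exhaust the deformation types with $b_2\geq5$, according to the classification recently announced in \cite{EM}.

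Their holomorphic symmetries are strongly constrained. Automorphisms of a manifold of $K3^{[n]}$-type act faithfully on $H^2$ (see \cite{Bea2,Mon}). Automorphisms act faithfully on the whole cohomology for Kummer type, by Oguiso \cite{Ogu}, and for all hyperk\"ahler fourfolds, by Jiang and Liu \cite{JL}. Mongardi proved in his thesis \cite{Mon} that finite symplectic groups of a manifold of $K3^{[2]}$-type lie in Conway's group $Co_1$, and that their elements of prime order have order at most $11$. The resulting classification was continued by Huybrechts \cite{Huy}, H\"ohn and Mason \cite{HM}, and Fu, Wang and Zheng \cite{FWZ1,FWZ2}.

One may ask how much of this is forced by the underlying smooth manifold. For K3 surfaces there are two classical forms of the question.

The first is Edmonds' problem: can a nontrivial finite group act smoothly and trivially on cohomology? Locally linear actions of this kind exist \cite{Edm}, while symplectic ones do not \cite{CK}.

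The second is the Nielsen realization problem: which finite groups of mapping classes are realized by diffeomorphisms, and are these also realized by isometries of a Ricci-flat metric? Farb and Looijenga \cite{FL} solved the metric problem. The reflection in a $(-2)$-class is not realized by an isometry, nor by any diffeomorphism of finite order \cite{FL,Kon}. Billi \cite{Bil} took up the realization problem for hyperk\"ahler manifolds of higher dimension.

We show that in higher dimension there are smooth actions which are trivial on cohomology, and that the smooth and metric realization problems have different answers.

\section*{Overview of the results}

\begin{main}\label{thm:A}
Let $X$ be a manifold of $K3^{[2]}$-type. For every odd positive integer $m$ there is a diffeomorphism of $X$ of order $m$ which is smoothly isotopic to the identity.
\end{main}

The smooth structure here is the standard one. So faithfulness on cohomology, the bound on prime orders and the embedding in $Co_1$ all fail for diffeomorphisms. None of these maps belongs to a circle action: $X$ is spin with $\hat A(X)=3$, so it has no nontrivial smooth circle action \cite{AH}.

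For the second result we need a definition.

\begin{defn*}
A \emph{Kummer metric} on a smooth manifold is a Ricci-flat metric which is K\"ahler for some complex structure of generalized Kummer type.
\end{defn*}

Let $K_n(T)$ be the generalized Kummer manifold of complex dimension $2n\geq4$ of a complex torus $T$. Then $H^2(K_n(T),\Z)=H^2(T,\Z)\oplus\Z\delta$, where $2\delta$ is the class of the Hilbert--Chow divisor.

\begin{main}\label{thm:B}
Let $n\geq3$ be odd and let $X=K_n(T)$.
\begin{enumerate}
\item The reflection of $H^2(X,\Z)$ in $\delta$ is induced by a smooth involution of $X$.
\item The group $\Gamma=(\Z/2)^2$ acts smoothly and freely on $X$, with $H^2(X,\Z)^\Gamma=\Z\delta$.
\end{enumerate}
Neither of these actions on $H^2(X,\Z)$ is induced by isometries of a Kummer metric.
\end{main}

The following is the only statement which uses the announced classification.

\begin{maincor}\label{cor:C}
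Assume the classification in \cite{EM}. Then the closed manifold $X/\Gamma$ has no metric of nonnegative scalar curvature, although its universal cover is a hyperk\"ahler manifold.
\end{maincor}

These results have definite limits. Theorem \ref{thm:A} is proved only for fourfolds and odd orders, and Theorem \ref{thm:B} only for odd $n$. We obtain nothing on the main remaining problem in the classification, the existence of hyperk\"ahler manifolds with $b_2\leq4$.

\section*{Structure of the paper}

Both proofs use Hilbert schemes of \emph{almost} complex four-manifolds, which were introduced by Voisin \cite{Voi}.

Section \ref{sec:hk} contains two lemmas on the second cohomology.

Section \ref{sec:four} is auxiliary. It builds homotopy K3 surfaces with a cyclic symmetry and an invariant almost complex structure with $c_1=0$. Homotopy K3 surfaces obtained by altering the Kummer construction go back at least to \cite{GM}.

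Section \ref{sec:square} shows that their Hilbert squares are homotopy equivalent to the usual one. We pass from a homeomorphism to an isomorphism of tangent bundles, as Knudsen and Kupers \cite{KK} do for configuration spaces.

Section \ref{sec:k32} corrects the diffeomorphism type by equivariant surgery and proves Theorem \ref{thm:A}.

Section \ref{sec:kum} gives an equivariant form of Voisin's construction for flat tori, and proves Theorem \ref{thm:B} and Corollary \ref{cor:C}. It does not depend on Sections \ref{sec:four}--\ref{sec:k32}.

\section*{Notations}

The letter $S$ denotes a K3 surface and $q$ the Beauville--Bogomolov form. We write $H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z\delta$, with $2\delta$ the Hilbert--Chow divisor. The integral cohomology of $S^{[2]}$ is torsion free and vanishes in odd degree \cite{Mar}.

The classifying space for smooth normal invariants is $\GO$. The set $[X,\GO]$ is an abelian group under Whitney sum. We write $\GO\langle6\rangle$ for the $5$-connected cover of $\GO$.

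\section{Cohomology of hyperk\"ahler manifolds}\label{sec:hk}

This section collects what we need from hyperk\"ahler geometry.

\begin{lem}\label{lem:squares}
If $x\in H^2(S^{[2]},\Z/2)$ and $x^2=0$, then $x=0$.
\end{lem}

\begin{proof}
Lift $x$ to an integral class $\alpha+k\delta$. The subschemes containing a given point form a copy of the blow-up of $S$ at that point. On it the square of $\alpha+k\delta$ is $\alpha^2-k^2$. Since $\alpha^2$ is even, so is $k$, and we may take $k=0$.

A smooth rational curve $C\subset S$ gives a plane $C^{[2]}\subset S^{[2]}$, on which the square of $\alpha$ is $(\alpha\cdot C)^2$. Up to sign, each $(-2)$-class is the class of such a curve on some deformation of $S$. The $(-2)$-classes generate the unimodular lattice $H^2(S,\Z)$, so $\alpha$ is divisible by $2$.
\end{proof}

\begin{lem}\label{lem:wall}
Let $n\geq2$, and give the smooth manifold $K_n(T)$ a Kummer metric. Let $P\subset H^2(K_n(T),\R)$ be the space of classes of parallel two-forms. Then $P$ is a positive definite three-space, it is preserved by all isometries, and it is not orthogonal to $\delta$.
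\end{lem}

\begin{proof}
The first two assertions are standard. For the third, fix a complex structure of Kummer type for which the metric is K\"ahler. The Fujiki relation and the signature $(3,4)$ determine $q$ from the cohomology ring. Hence $\delta$ is still a primitive class of square $-2N$ and divisibility $2N$, where $N=n+1$.

Write $H^2=v^\perp$ in the Mukai lattice $U^4$, with $v^2=2N$. We use the description of walls in \cite{Yos} and \cite[Section 2]{KLM}. Let $D$ be an integral $(1,1)$-class of negative square. If the saturation of $\langle v,D\rangle$ contains a vector $w$ with
\[
0\leq w^2<(w,v)\leq v^2/2,
\]
then no K\"ahler class is orthogonal to $D$.

The class $\delta/2N$ generates the discriminant group of $v^\perp$. So $\langle v,\delta\rangle$ has index $2N$ in its saturation, which is therefore a hyperbolic plane. In a suitable isotropic basis $v=re+sf$ with $r,s>0$ and $rs=N$, and $w=e$ satisfies the inequalities. If $\delta$ were orthogonal to $P$, it would be of type $(1,1)$ and orthogonal to a K\"ahler class, a contradiction.
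\end{proof}

\section{Symmetries of homotopy K3 surfaces}\label{sec:four}

In this section we fix an odd integer $m\geq1$. We apply the Kummer construction to $S^1\times Y_m$, where $Y_m$ is a cyclic branched cover of the three-torus.

\subsection{A family of open books}

Let $r$ be the reflection of $S^2$ in its equator. Remove four disjoint round open discs $D_0,\dots,D_3$, centred on the equator in this order, and call the remaining surface $\Sigma$. Choose $r$-invariant simple closed curves $a$ around $D_1\cup D_2$ and $b$ around $D_2\cup D_3$. Let $t_a,t_b$ be Dehn twists along them, supported away from $\partial\Sigma$, and put $f=t_at_b\,r$.

Near $\partial\Sigma$ we have $f=r$. Since $r$ reverses orientation, $f^2$ is isotopic relative to the boundary to $t_at_bt_a^{-1}t_b^{-1}$.

\begin{defn}
Let $F(x,s)=(f^{-1}(x),s+1)$ on $\Sigma\times\R$. Put
\[
Y_m=(\Sigma\times\R)/\langle F^{2m}\rangle\ \cup\ (\partial\Sigma\times D^2),
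\]
where $(x,s)\in\partial\Sigma\times\R$ is glued to $(x,e^{\pi is/m})$.
\end{defn}

Thus $Y_m$ is the open book with page $\Sigma$, monodromy $f^{2m}$ and binding $L=\partial\Sigma\times\{0\}$. The map $F$ induces a diffeomorphism of $Y_m$ of order $2m$, equal to $(x,z)\mapsto(r(x),e^{\pi i/m}z)$ near $L$. Put
\[
g=F^2,\qquad \iota=F^m .
\]
Then $g$ has order $m$, fixes $L$ pointwise, and generates a free action outside $L$. Since $m$ is odd, $\iota$ reverses orientation and equals $(x,z)\mapsto(r(x),-z)$ near $L$. Its fixed locus consists of two points on each component of $L$.

The quotient by $g$ is a branched cover $\pi\colon Y_m\to Y_1$. It commutes with $\iota$, and near $L$ it is $(x,z)\mapsto(x,z^m)$.

\begin{lem}\label{lem:Y}
The group $H_1(Y_m,\Z)$ is isomorphic to $\Z^3$. On it $g$ acts as $1$ and $\iota$ as $-1$. Moreover $Y_1$ is a three-torus, and it has a frame of vector fields $e_1,e_2,e_3$ with $\iota_*e_i=-e_i$.
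\end{lem}

\begin{proof}
View $\Sigma$ as a disc with three holes. An open book with this page is obtained from $S^3$ by surgery on the closure of the framed pure braid defined by its monodromy. Up to mirror image, our braid is $(\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2})^m$. All linking numbers and framings vanish, because the monodromy is a power of a commutator. So $H_1(Y_m,\Z)=\Z^3$. This group is generated by the homology of a page, hence by the components of $L$. These are fixed by $g$ and reversed by $\iota$.

Using $\sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2$ twice, we find
\[
\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}
=\sigma_1\sigma_2^{-1}\sigma_1^2\sigma_2\sigma_1^{-1}\sigma_2^{-2}
=(\sigma_1\sigma_2^{-1})^3 .
\]
The closure of this braid is the Borromean link, and zero surgery on that link is the three-torus.

By Meeks and Scott \cite{MS}, a smooth finite group action on the three-torus preserves a flat metric. The involution $\iota$ has an isolated fixed point, so it acts as $-1$ on the parallel vector fields of such a metric.
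\end{proof}

Let $\partial_x$ be the vector field on $\partial\Sigma\times D^2$ given by the unit tangent of the oriented curve $\partial\Sigma$.

\begin{lem}\label{lem:field}
There is a nowhere zero vector field $u$ on $Y_m$ with the following properties:
\begin{itemize}
\item $u=\partial_x$ near $L$;
\item $g_*u=u$ and $\iota_*u=-u$;
\item the oriented plane bundle $\xi_m=TY_m/\R u$ is trivial.
\end{itemize}
\end{lem}

\begin{proof}
First let $m=1$. In the frame of Lemma \ref{lem:Y}, a nowhere zero field with $\iota_*u=-u$ is an $\iota$-invariant map to $\R^3\setminus\{0\}$. The field $\partial_x$ defines such a map on each of the four tubes $S^1\times D^2$. The quotient of a tube by $\iota$ retracts to an arc, so this map is invariantly homotopic to the constant $e_1$.

Run the homotopy as $|z|$ goes from $1/3$ to $2/3$, and put $u=e_1$ outside the tubes. The resulting map $Y_1\to\R^3\setminus\{0\}$ is invariant and null-homotopic. Hence $\xi_1$ is trivial.

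For general $m$, lift $u$ through $\pi$ outside $L$, and extend it by $\partial_x$. The differential of $\pi$ induces a map $\xi_m\to\pi^*\xi_1$. It is an oriented isomorphism outside $L$, and near $L$ it is multiplication by $mz^{m-1}$. So the two Euler classes differ by the Poincar\'e dual of $\pm(m-1)[L]$. This is zero, since $L$ bounds a page.
\end{proof}

\subsection{The Kummer construction}

\begin{prop}\label{prop:M}
There is a closed smooth four-manifold $M$, with an almost complex structure $J$ and an effective smooth action of $\Z/m$ preserving $J$, such that:
\begin{itemize}
\item there is an orientation preserving homeomorphism $M\to S$;
\item $c_1(M,J)=0$;
\item the action on $H^*(M,\Z)$ is trivial.
\end{itemize}
\end{prop}

\begin{proof}
Choose an $F$-invariant metric on $Y_m$ which is the flat product metric near $L$ and for which $u$ has length one. On $S^1\times Y_m$, with coordinate $\theta$ on $S^1$, put $J\partial_\theta=u$ and let $J$ be a quarter turn on $u^\perp$. Choose the direction of the turn so that $(\theta+ix,z)$ are holomorphic coordinates near $S^1\times L$.

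Both $g$ and the involution $\tau(\theta,y)=(-\theta,\iota(y))$ preserve $J$. The involution has sixteen fixed points, and near each of them it is $-1$ in holomorphic coordinates. Let $M$ be the minimal resolution of $(S^1\times Y_m)/\tau$. Then $J$ and $g$ pass to $M$.

\emph{The manifold $M$ is simply connected.} Each of the four pieces $(S^1\times S^1\times D^2)/\tau$ retracts to a two-sphere, and it stays simply connected after resolution. The rest of $M$ is a mapping torus with fibre $S^1\times\Sigma$. Its fundamental group is generated by conjugates of loops in its boundary, because $\Sigma$ is planar. Van Kampen's theorem gives the claim.

\emph{The intersection form.} By Lemma \ref{lem:Y} and Poincar\'e duality, $g$ and $\tau$ act trivially on
\[
H^2(S^1\times Y_m,\Q)=\bigl(H^1(S^1,\Q)\otimes H^1(Y_m,\Q)\bigr)\oplus H^2(Y_m,\Q).
\]
This space has signature $(3,3)$. The space $H^2(M,\Q)$ is its orthogonal sum with the span of the sixteen exceptional $(-2)$-curves, each of which is preserved by $g$. So $M$ has signature $(3,19)$, and $g$ acts trivially on its cohomology.

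\emph{The first Chern class.} On $S^1\times Y_m$ the class $c_1$ is the Euler class of $\xi_m$, which vanishes. On $M$ it also has degree zero on the exceptional curves. As $H^2(M,\Z)$ is torsion free, $c_1(M,J)=0$.

In particular the intersection form is even. By Freedman's theorem \cite{FQ}, $M$ is homeomorphic to $S$ with the same orientation.
\end{proof}

\section{Hilbert squares}\label{sec:square}

In this section we compare the Hilbert square of $(M,J)$ with $S^{[2]}$.

\begin{defn}
Let $(M,J)$ be a closed almost complex four-manifold with a Hermitian metric, and put $V=TM$. The map $v\mapsto\{\exp v,\exp(-v)\}$ identifies a neighbourhood of the zero section in $V/\pm1$ with a neighbourhood of the diagonal in the symmetric square of $M$. Replace each fibre $\C^2/\pm1$ by its minimal resolution. The result is a closed smooth eight-manifold $M^{[2]}_J$.
\end{defn}

For a complex surface this is diffeomorphic to the usual Hilbert square. A finite group preserving $J$ acts smoothly on $M^{[2]}_J$ once the metric is chosen invariant.

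Let $C(M)$ be the space of unordered pairs of distinct points of $M$. By construction, $M^{[2]}_J$ is homotopy equivalent to the double mapping cylinder of
\begin{equation}\label{eq:pushout}
\PP_\C(V)\longleftarrow\PP_\R(V)\xrightarrow{\ \alpha\ }C(M).
\end{equation}
Here $\alpha$ sends the line through a unit vector $v$ to $\{\exp(\rho v),\exp(-\rho v)\}$, for a small $\rho>0$.

\begin{lem}\label{lem:action}
Let $M$ and the action of $\Z/m$ be as in Proposition \ref{prop:M}, and let $J$ be any invariant almost complex structure. Then $\Z/m$ acts trivially on $H^*(M^{[2]}_J,\Q)$. It acts freely outside a finite union of closed submanifolds of dimension at most four.
\end{lem}

\begin{proof}
The group acts trivially on the rational cohomology of the three spaces in \eqref{eq:pushout}. This follows from the projective bundle formula and from the Gysin sequences of the sphere bundle and of the diagonal. By Mayer--Vietoris the action on $H^*(M_J^{[2]},\Q)$ is unipotent, hence trivial.

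The fixed set in $M$ of a nontrivial element has dimension at most two. As $m$ is odd, the element preserves a pair of points only if it fixes both. Its fixed points in $\PP_\C(V)$ lie over its fixed points in $M$. Both loci have dimension at most four.
\end{proof}

\begin{prop}\label{prop:homotopy}
Let $M$ be as in Proposition \ref{prop:M}. For a suitable invariant $J$ there is a homotopy equivalence $S^{[2]}\to M^{[2]}_J$ which preserves rational Pontryagin classes.
\end{prop}

\begin{proof}
\emph{Step 1: tangent bundles.} Identify $M$ and $S$ as oriented topological manifolds. A \emph{linear structure} on the tangent microbundle is a rank four vector bundle $V$ with a microbundle isomorphism to it. This isomorphism is the germ, along the zero section, of a continuous family of open embeddings $e_x\colon(V_x,0)\to(M,x)$. The two smooth structures give two linear structures, through their exponential maps.

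Concordance classes of linear structures correspond to vertical homotopy classes of lifts of $M\to B\mathrm{Top}(4)$ to $B\mathrm{O}(4)$. By \cite[Theorem 8.7A]{FQ}, the map $\mathrm{Top}(4)/\mathrm{O}(4)\to\mathrm{Top}/\mathrm{O}$ is $5$-connected. So the only nonzero homotopy group of $\mathrm{Top}(4)/\mathrm{O}(4)$ in degree at most four is $\pi_3=\Z/2$. Since $H^3(M,\Z/2)=0$, our two linear structures are concordant.

The map $\alpha$ in \eqref{eq:pushout} makes sense for any linear structure, with $e_x$ in place of $\exp$. Trivialize the vector bundle of the concordance along the interval. We obtain an oriented isomorphism $TM\cong TS$ under which the two maps $\alpha$ are homotopic.

\emph{Step 2: almost complex structures.} A hyperk\"ahler structure on $S$ identifies homotopy classes of almost complex structures on $TS$, compatible with the orientation, with homotopy classes of maps $S\to S^2$. The integrable structure corresponds to a constant map, and $c_1$ is twice the pullback of a generator of $H^2(S^2,\Z)$.

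The complement of a ball in $S$ is homotopy equivalent to a wedge of two-spheres. Since $c_1(J)=0$, the map corresponding to $J$ is null-homotopic there. So it differs from a constant map by an element of $\pi_4(S^2)=\Z/2$.

If that element is nonzero, choose $m$ disjoint balls permuted freely by $\Z/m$. Alter $J$ equivariantly on them, by the generator of $\pi_4(S^2)$ on each. As $m$ is odd, the new invariant structure is homotopic to the integrable one.

The diagrams \eqref{eq:pushout} for $(M,J)$ and for $S$ are now equivalent up to homotopy. This gives a homotopy equivalence $S^{[2]}\to M^{[2]}_J$ compatible with the maps from $C(M)$ and $\PP_\C(V)$.

\emph{Step 3: Pontryagin classes.} The Euler class of $V$ is nonzero, so $H^3(\PP_\R(V),\Q)=0$. Hence $H^4(M^{[2]}_J,\Q)$ injects into $H^4(C(M),\Q)\oplus H^4(\PP_\C(V),\Q)$.

On the double cover of $C(M)$ the tangent bundle is $V\times V$. On $\PP_\C(V)$ it is the sum of the pullback of $V$, the relative tangent bundle and $\mathcal O(-2)$. Both descriptions depend only on the complex bundle $V$, so $p_1$ is preserved. By the signature theorem, so is $p_2$.
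\end{proof}

\section{The $K3^{[2]}$-type case}\label{sec:k32}

In this section we prove Theorem \ref{thm:A}. All manifolds of $K3^{[2]}$-type are diffeomorphic, so we may take $X=S^{[2]}$. Put $X'=M^{[2]}_J$, and let $\nu\in[X',\GO]$ be the normal invariant of the homotopy equivalence $X\to X'$ of Proposition \ref{prop:homotopy}.

We use the following facts from simply connected surgery; see \cite{Bro,MM}.
\begin{enumerate}
\item The nonzero homotopy groups of $\GO$ in degree at most eight are $\pi_2=\Z/2$, $\pi_4=\Z$, $\pi_6=\Z/2$ and $\pi_8=\Z\oplus\Z/2$. The map $\GO\to B\mathrm{SO}$ is a rational equivalence.
\item The first Postnikov invariant of $\GO$ is $\beta Sq^2$. So the square of the generator $k_2\in H^2(\GO,\Z/2)$ is the reduction of a class $y\in H^4(\GO,\Z)$.
\item The surgery obstruction for a simply connected eight-manifold, relative to its boundary, is one eighth of the difference of signatures. It vanishes on torsion normal invariants.
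\item Since $L_9(\Z)=0$, two homotopy equivalences to $X'$ with the same normal invariant have diffeomorphic domains.
\end{enumerate}

Let $E$ be the torsion subgroup of $[X',\GO\langle6\rangle]$.

\begin{lem}\label{lem:normal}
The class $\nu$ is the image of an element $\tilde\nu\in E$. There is an exact sequence
\begin{equation}\label{eq:E}
\mathrm{Tors}\,\pi_8(\GO)\longrightarrow E\longrightarrow H^6(X',\Z/2),
\end{equation}
and $\Z/m$ acts trivially on $E$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:homotopy} and (1), $\nu$ is rationally trivial. So $\nu^*y$ is a torsion class, and therefore zero. By (2) the square of $\nu^*k_2$ vanishes, and Lemma \ref{lem:squares} gives $\nu^*k_2=0$. Hence $\nu$ lifts to the $3$-connected cover of $\GO$.

The next obstruction lies in $H^4(X',\Z)$. It is a torsion class, so it vanishes too. Thus $\nu$ lifts to $\GO\langle6\rangle$. The lift is torsion, because $[X',\GO\langle6\rangle]\otimes\Q=H^8(X',\Q)$ injects into $[X',\GO]\otimes\Q$.

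The manifold $X'$ has the homotopy type of a complex with only even cells and with one cell of dimension eight. So the sequence
\[
\pi_8(\GO)\longrightarrow[X',\GO\langle6\rangle]\longrightarrow H^6(X',\Z/2)
\]
is exact. Its first map is rationally injective, and \eqref{eq:E} follows.

The group $\Z/m$ acts trivially on both ends of \eqref{eq:E}, by Lemma \ref{lem:action} and the absence of torsion in $H^*(X',\Z)$. It therefore acts on the finite $2$-group $E$ through a $2$-group. Since $m$ is odd, the action is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The manifold $X'$ is simply connected. So the image of $\tilde\nu$ in $H^6(X',\Z/2)$ is Poincar\'e dual to a two-sphere. By Lemma \ref{lem:action} and general position, we may assume that the sphere lies where the action is free and that it embeds in the quotient.

Since $X'$ is spin, the normal bundle of the sphere is trivial. Let $W\cong S^2\times D^6$ be a closed tubular neighbourhood whose $m$ translates are disjoint. Let
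\[
c\colon X'\longrightarrow W/\partial W\simeq S^6\vee S^8
\]
be the collapse map.

Let $\nu_6$ be the generator of $\pi_6(\GO)$. Then $\tilde\nu-c^*\nu_6$ belongs to $E$ and maps to zero in $H^6(X',\Z/2)$. By \eqref{eq:E} there is a torsion element $\nu_8\in\pi_8(\GO)$ with
\[
\tilde\nu=c^*(\nu_6+\nu_8).
\]
In particular $2\tilde\nu=0$. By (3), the class $\nu_6+\nu_8$ is the normal invariant of a homotopy equivalence $W'\to W$ which is a diffeomorphism on the boundary.

Replace each of the $m$ translates of $W$ by a copy of $W'$, using the translates of one gluing map. We get a closed smooth manifold $X''$ with an effective smooth action of $\Z/m$, and an equivariant homotopy equivalence $X''\to X'$.

Normal invariants with disjoint supports add. So the normal invariant of $X''\to X'$ is the image of
\[
\sum_{\gamma\in\Z/m}\gamma^*\tilde\nu=m\tilde\nu=\tilde\nu .
\]
By (4), $X''$ is diffeomorphic to $X$. Thus, for every odd $m$, the group $\Z/m$ acts smoothly and effectively on $X$, and trivially on $H^*(X,\Z)$.

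It remains to arrange the isotopy. Kreck and Su \cite{KS} proved that the group of isotopy classes of diffeomorphisms of $S^{[2]}$ acting trivially on integral cohomology is finite. Let $t$ be the odd part of its order, and take an action of $\Z/mt$ as above. The $t$-th power of a generator has order $m$ and is isotopic to the identity.
\end{proof}

\section{The Kummer case}\label{sec:kum}

In this section we resolve the symmetric powers of a flat torus using a complex structure which varies from point to point.

Let $T=\R^4/\Z^4$ with its flat metric, and let $N=n+1\geq3$. Let $\mathcal J\cong S^2$ be the space of orthogonal complex structures on $\R^4$ which induce the orientation. We write $T^{(N)}$ for the $N$-th symmetric power.

\subsection{Clustering}

Points which are about to collide must be given the same complex structure. The next lemma provides an equivariant way to do so. The penalty function in its proof is borrowed from convex clustering \cite{HJBV}.

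\begin{lem}\label{lem:cluster}
There are $\lambda>0$ and a smooth map $c=(c_1,\dots,c_N)\colon T^N\to T^N$ with the following properties.
\begin{enumerate}
\item The map $c$ commutes with permutations and with the diagonal action of every isometry of $T$.
\item If $d(x_i,x_j)<\lambda$, then $c(x)$ does not change when $x_i$ and $x_j$ are both replaced by their midpoint. In particular $c_i(x)=c_j(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi\colon\R^4\to\R$ be a smooth function of the distance to $\Z^4$. Take it equal to that distance near $\Z^4$, and constant where the distance exceeds $1/4$. Adding a large multiple of $|y|^2$ to $\psi$ makes it convex. Hence, for small $\lambda>0$ and all $x\in(\R^4)^N$, the function
\[
\Phi_x(y)=\tfrac12|y-x|^2+\lambda\sum_{k<l}\psi(y_k-y_l)
\]
is strongly convex. It remains so if one term of the sum is omitted. Its minimum point $p(x)$ depends continuously on $x$. By uniqueness, $p$ commutes with permutations, with translations by $(\Z^4)^N$, and with diagonal lifts of isometries of $T$.

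Suppose that $x'_i=x'_j$. Let $x$ be obtained from $x'$ by adding $v$ to $x_i'$ and $-v$ to $x'_j$, where $|v|\leq\lambda$. Let $\Phi'$ be $\Phi_{x'}$ without the term indexed by $\{i,j\}$. This function is symmetric in $i$ and $j$, so its minimum point $y^0$ has $y^0_i=y^0_j$. Up to a constant,
\[
\Phi_x(y)=\Phi'(y)+\lambda\psi(y_i-y_j)-\langle v,y_i-y_j\rangle .
\]
The sum of the last two terms vanishes at $y^0$ and is nonnegative near it. So $y^0$ is a local minimum of $\Phi_x$, and $p(x)=y^0$. This holds for every such $v$, so $p(x)=p(x')$.

Now convolve $p$ with a smooth radial probability density supported in the ball of radius $\lambda/4$. The result is smooth and has the same equivariance. It takes equal values at $x$ and $x'$ whenever $|v|<\lambda/2$. It descends to the required map $c$.
\end{proof}

\begin{oss}\label{oss:centres}
Suppose the points $x_i$ are divided into groups, each confined to a ball of radius less than $\lambda/2$. By (2), $dc$ kills every variation which preserves the centre of mass of each group. The configurations with given centres form a convex set. So $c$ depends only on the centres, and $c_i$ has the same value for all $i$ in one group.
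\end{oss}

\subsection{Varying the complex structure}

Let $\mathcal H_k\to\mathcal J$ be the smooth bundle $\mathrm{SO}(4)\times_{\mathrm U(2)}\mathrm{Hilb}^k(\C^2)$. Its fibre over $J$ is the Hilbert scheme of $k$ points on $(\R^4,J)$. The centre of mass gives a splitting $\mathcal H_k=\R^4\times\mathcal H_k^0$.

Orientation preserving isometries of $\R^4$ act smoothly on $\mathcal H_k$. Complex conjugation of ideals is a smooth involution commuting with them. It covers $J\mapsto-J$ and preserves the underlying cycle.

\begin{defn}
Let $u\colon T\to\mathcal J$ be smooth. A point of $T^{[N]}_u$ is a cycle $z=\sum x_i\in T^{(N)}$, together with a subscheme supported at each point $x_i$ of $z$. That subscheme has length equal to the multiplicity of $x_i$, and is taken for the constant complex structure $u(c_i(x_1,\dots,x_N))$.

For $a\in T$, we write $K_u(a)$ for the fibre over $a$ of the sum map $T^{[N]}_u\to T$.
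\end{defn}

\begin{prop}\label{prop:Ku}
The set $T^{[N]}_u$ is naturally a closed smooth manifold, and the sum map is a submersion. If $u$ is null-homotopic, then $K_u(a)$ is diffeomorphic to $K_n(T)$.
\end{prop}

\begin{proof}
Take a cycle $k_1p_1+\dots+k_sp_s$ with distinct points $p_j$, and disjoint balls $B_j$ of radius less than $\lambda/2$ around them. Let $O\subset T^{(N)}$ be the set of cycles with $k_j$ points in $B_j$ for each $j$.

By Remark \ref{oss:centres}, over $O$ all points in $B_j$ receive the same complex structure $J_j$. It is a smooth function of the $s$ centres of mass. So the part of $T_u^{[N]}$ over $O$ is an open subset of the pullback of $\prod\mathcal H^0_{k_j}\to\mathcal J^s$ under
\[
(J_1,\dots,J_s)\colon B_1\times\dots\times B_s\longrightarrow\mathcal J^s .
\]
In particular it is a smooth submanifold of $\prod\mathcal H_{k_j}$.

These smooth structures agree when $O$ is replaced by a smaller set of the same kind. Indeed, where a subscheme splits into parts lying in disjoint balls, $\mathcal H_k$ is locally the fibre product over $\mathcal J$ of the bundles attached to the parts.

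The map to $T^{(N)}$ is proper and separated over each $O$, so $T_u^{[N]}$ is compact and Hausdorff. The centres of mass form part of a system of coordinates, so the sum map is a submersion.

Finally, carry out the construction for a smooth homotopy from $u$ to a constant map. We get a proper submersion over $[0,1]\times T$. For constant $u$ the construction gives the usual Hilbert scheme, so Ehresmann's theorem applies.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\Gamma$ be a finite group of orientation preserving isometries of $T$, and let $\varepsilon\colon\Gamma\to\{\pm1\}$ be a character. Suppose that $u$ is null-homotopic and that
\begin{equation}\label{eq:equiv}
u(\gamma x)=\varepsilon(\gamma)\,\gamma_*u(x)\qquad(\gamma\in\Gamma,\ x\in T).
\end{equation}
Suppose also that $\Gamma$ preserves the set $\bar K\subset T^{(N)}$ of cycles with sum $a$.

Then the action on $\bar K$ lifts to a smooth action on $K_u(a)\cong K_n(T)$. On $H^2(T,\Z)\oplus\Z\delta$ it induces the natural action on the first summand and $\varepsilon$ on the second.
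\end{prop}

\begin{proof}
Let $\gamma$ move each subscheme by the isometry, and then conjugate its ideal if $\varepsilon(\gamma)=-1$. By \eqref{eq:equiv} and the equivariance of $c$, the result is again a point of $T_u^{[N]}$. This action is smooth in the charts above.

The subspace $H^2(T,\Q)=\delta^\perp$ is the pullback of $H^2(\bar K,\Q)$. This description is unchanged along a homotopy of $u$. So $\Gamma$ acts on it in the natural way. Diffeomorphisms preserve $q$, so $\Gamma$ also preserves the line through $\delta$.

To find the sign, take a cycle with one double point and no other multiple point. The fibre over it is a projective line $\ell$, and $\delta\cdot\ell=-1$. Since $N\geq3$, such cycles form a connected subset of $\bar K$. So all these lines, with their complex orientations, are homologous. The element $\gamma$ maps them to one another, holomorphically if $\varepsilon(\gamma)=1$ and antiholomorphically otherwise. Hence $\gamma_*[\ell]=\varepsilon(\gamma)[\ell]$.
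\end{proof}

\subsection{Two examples}

From now on $n\geq3$ is odd, so $N$ is even. Let $e_1,\dots,e_4$ be the standard basis of $\R^4$, with coordinates $x_1,\dots,x_4$. Identify $\mathcal J$ with the unit sphere of $e_4^\perp=\R^3$ by $J\mapsto Je_4$. An isometry whose linear part fixes $e_4$ then acts on $\mathcal J$ through that linear part.

\begin{ex}\label{ex:reflection}
Let $\gamma$ be the translation by $e_1/2$, let $\varepsilon(\gamma)=-1$, and put
\[
u(x)=(\cos2\pi x_1,\ \sin2\pi x_1,\ 0).
\]
This map is not surjective, so it is null-homotopic, and it satisfies \eqref{eq:equiv}. Since $N$ is even, $\gamma$ preserves the sum of every cycle. It acts trivially on $H^2(T,\Z)$. Proposition \ref{prop:lift} gives a smooth involution of $K_n(T)$ which induces the reflection in $\delta$.
\end{ex}

\begin{ex}\label{ex:free}
Let $\Gamma=\{1,\alpha,\beta,\alpha\beta\}$ act on $T$ by
\begin{align*}
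\alpha(x)&=(x_1+\tfrac12,\ -x_2+\tfrac12,\ -x_3,\ x_4),\\
\beta(x)&=(-x_1,\ x_2+\tfrac12,\ -x_3+\tfrac12,\ x_4),\\
\alpha\beta(x)&=(-x_1+\tfrac12,\ -x_2,\ x_3+\tfrac12,\ x_4).
\end{align*}
This action is free. Its quotient is the product of the Hantzsche--Wendt manifold and a circle. Take
\[
\varepsilon=1,\qquad u(x)=(\cos2\pi x_3,\ \sin2\pi x_3,\ 0),\qquad a=(\tfrac12,\tfrac12,\tfrac12,0).
\]
Then $u$ is null-homotopic, and \eqref{eq:equiv} holds for $\alpha$ and $\beta$ by direct substitution. The linear parts fix $a$, and $N$ kills the translation parts. So $\Gamma$ preserves $\bar K$, and it acts smoothly on $K_n(T)$.

The choice of $a$ makes this action free, as in the construction of Enriques manifolds \cite{BNS,OS}. A cycle fixed by $\alpha$ is a union of orbits $\{x,\alpha(x)\}$, so the third coordinate of its sum is zero. The same holds for $\beta$ with the first coordinate, and for $\alpha\beta$ with the second. None of these cycles has sum $a$.

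The forms $dx_1,\dots,dx_4$ transform by four distinct characters of $\Gamma$. So $H^2(T,\Z)^\Gamma=0$, and $H^2(K_n(T),\Z)^\Gamma=\Z\delta$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The actions are those of Examples \ref{ex:reflection} and \ref{ex:free}. In both, the $\varepsilon$-isotypic part of $H^2(X,\R)$ is the negative definite line $\R\delta$. An invariant positive definite subspace therefore has no $\varepsilon$-isotypic part, and so it is orthogonal to $\delta$. By Lemma \ref{lem:wall}, neither action on $H^2$ comes from isometries of a Kummer metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Lift a metric of nonnegative scalar curvature from $X/\Gamma$ to $X$. The manifold $X$ is spin, with $\hat A(X)=n+1\neq0$. By the Lichnerowicz formula the metric has a nonzero parallel spinor, and so it is Ricci-flat.

The manifold $X$ is not a product of manifolds of positive dimension. Otherwise the form $\int x^{2n}$ on $H^2$ would vanish, or would be a product of two nonconstant forms in separate variables. But it is a nonzero multiple of $q^n$, and $q$ is irreducible.

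Hence the holonomy is irreducible. As $\dim_\R X=4n\geq12$, it is $\mathrm{SU}(2n)$ or $\mathrm{Sp}(n)$ by \cite{Wan}. In the first case $|\hat A(X)|$ would be $2$. So the metric is hyperk\"ahler with $b_2=7$, and by the classification it is a Kummer metric. The group $\Gamma$ acts on it by isometries, which contradicts Theorem \ref{thm:B}.
\end{proof}

\begin{thebibliography}{HJBV}

\bibitem[AH]{AH} M. Atiyah, F. Hirzebruch, \emph{Spin-manifolds and group actions}, in Essays on Topology and Related Topics, Springer, 1970.

\bibitem[Bea1]{Bea1} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[Bea2]{Bea2} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in Classification of Algebraic and Analytic Manifolds, Progr. Math. 39, 1983.

\bibitem[Bil]{Bil} S. Billi, \emph{A note on the Nielsen realization problem for hyper-K\"ahler manifolds}, arXiv preprint.

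\bibitem[BNS]{BNS} S. Boissi\`ere, M. Nieper-Wi\ss kirchen, A. Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. 95 (2011).

\bibitem[Bro]{Bro} W. Browder, \emph{Surgery on Simply-Connected Manifolds}, Springer, 1972.

\bibitem[CK]{CK} W. Chen, S. Kwasik, \emph{Symplectic symmetries of 4-manifolds}, Topology 46 (2007).

\bibitem[Edm]{Edm} A. Edmonds, \emph{Construction of group actions on four-manifolds}, Trans. Amer. Math. Soc. 299 (1987).

\bibitem[EM]{EM} P. Engel, L. Marquand, \emph{Classification of hyperk\"ahler manifolds}, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[FL]{FL} B. Farb, E. Looijenga, \emph{The Nielsen realization problem for K3 surfaces}, J. Differential Geom. 127 (2024).

\bibitem[FQ]{FQ} M. Freedman, F. Quinn, \emph{Topology of 4-Manifolds}, Princeton University Press, 1990.

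\bibitem[FWZ1]{FWZ1} J. Fu, S. Wang, Z. Zheng, \emph{Finite symplectic automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$-type act trivially on discriminant groups}, arXiv:2610.35916.

\bibitem[FWZ2]{FWZ2} J. Fu, S. Wang, Z. Zheng, \emph{A proof of Mongardi's conjecture on finite symplectic group actions on hyperk\"ahler manifolds of $K3^{[n]}$ type}, arXiv:2610.11109.

\bibitem[GM]{GM} R. Gompf, T. Mrowka, \emph{Irreducible 4-manifolds need not be complex}, Ann. of Math. 138 (1993).

\bibitem[HJBV]{HJBV} T. Hocking, A. Joulin, F. Bach, J.-P. Vert, \emph{Clusterpath: an algorithm for clustering using convex fusion penalties}, Proc. ICML, 2011.

\bibitem[HM]{HM} G. H\"ohn, G. Mason, \emph{Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$}, Bull. Inst. Math. Acad. Sin. 14 (2019).

\bibitem[Huy]{Huy} D. Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, Adv. Stud. Pure Math. 69 (2016).

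\bibitem[JL]{JL} C. Jiang, W. Liu, \emph{On numerically trivial automorphisms of compact hyperk\"ahler manifolds of dimension 4}, arXiv:2308.03394.

\bibitem[KK]{KK} B. Knudsen, A. Kupers, \emph{Embedding calculus and smooth structures}, Geom. Topol. 28 (2024).

\bibitem[KLM]{KLM} A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Kon]{Kon} H. Konno, \emph{Dehn twists and the Nielsen realization problem for spin 4-manifolds}, Algebr. Geom. Topol. 24 (2024).

\bibitem[KS]{KS} M. Kreck, Y. Su, \emph{Finiteness and infiniteness results for Torelli groups of (hyper-)K\"ahler manifolds}, Math. Ann. 381 (2021).

\bibitem[MM]{MM} I. Madsen, R. J. Milgram, \emph{The Classifying Spaces for Surgery and Cobordism of Manifolds}, Princeton University Press, 1979.

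\bibitem[Mar]{Mar} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).

\bibitem[MS]{MS} W. Meeks, P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986).

\bibitem[Mon]{Mon} G. Mongardi, \emph{Automorphisms of hyperk\"ahler manifolds}, Ph.D. thesis, arXiv:1303.4670.

\bibitem[Ogu]{Ogu} K. Oguiso, \emph{No cohomologically trivial non-trivial automorphism of generalized Kummer manifolds}, arXiv:1208.3750.

\bibitem[OS]{OS} K. Oguiso, S. Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. 661 (2011).

\bibitem[Voi]{Voi} C. Voisin, \emph{On the Hilbert scheme of points of an almost complex fourfold}, Ann. Inst. Fourier 50 (2000).

\bibitem[Wan]{Wan} M. Y. Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. 7 (1989).

\bibitem[Yos]{Yos} K. Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016).

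\end{thebibliography}

\end{document}
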